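# Upper limits on decays of $B$ and $B_s$ to $D$-wave charmed mesons at finite heavy-quark mass

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive upper limits on the weak decays of $\bar B_{(s)}$ into charmed mesons of any spin $J\ge1$. The only hadronic input is the elastic form factor $F$ of the $b$-quark vector current in the initial meson. The limits need no wave function, and they hold to all orders in $1/m_c$ and $1/m_b$ when hard radiative corrections are neglected. For the $3^-$ states we obtain $\mathcal B[\bar B\to D_3^*e\bar\nu]\le4.4\times10^{-4}F''(1)$ and $\mathcal B[\bar B_s\to D_{s3}^*e\bar\nu]\le4.5\times10^{-4}F''(1)$. With a shape of $F$ matched to the fitted Isgur–Wise function, the limits become $5.5\times10^{-4}$ and $5.7\times10^{-4}$. The instantaneous Bethe–Salpeter predictions for these decays, and for the factorized $\pi$ and $\rho$ modes, then exceed the limits by factors of 1.8–2.9. For the $2^-$ states we give limits that are independent of the mixing angle, in which a single parameter controls all effects of the finite charm mass.

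## 1. Introduction

LHCb has established the spin-parity $3^-$ of $D_3^*(2760)$ and $D_{s3}^*(2860)$ [1]. Their semi-leptonic production, and that of their $2^-$ partners, bears on the gap between the inclusive $\bar B\to X_c\ell\bar\nu$ rate and the sum of the known exclusive modes [2].

The predictions for these decays differ by two orders of magnitude. QCD sum rules give $\mathcal B[\bar B\to D_3^*e\bar\nu]=1\times10^{-5}$ [3] or $2.1\times10^{-4}$ [4], and $3.5\times10^{-4}$ for the $\bar B_s$ mode [5]. Li et al. [6] kept the quark masses finite in an instantaneous Bethe–Salpeter calculation and found $1.0\times10^{-3}$ and $1.5\times10^{-3}$. A light-front quark model calculation is given in Ref. [7]. Corrections in $1/m_c$ can be as large as the leading term for excited mesons [8], so arguments at infinite mass cannot decide between these results.

Two kinds of model-independent constraints descend from the Bjorken sum rule [9]. Forward sum rules include power corrections [10, 11], but at nonzero recoil they add up final states of all spins. The non-forward sum rules of Uraltsev [12] and of Le Yaouanc, Oliver and Raynal [13] separate the orbital excitations and relate them to the elastic Isgur–Wise function, but they apply to infinitely heavy quarks. The latter are the closest antecedent of this work. We also borrow the positivity argument of Ref. [10] and the old idea of using equal-time products of currents between hadrons at rest [14].

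In this work we project onto the spin of the final meson while keeping both quark masses finite. In the rest frame of the final meson, charm number conservation fixes the norm of its charm-quark content exactly. The Cauchy–Schwarz inequality then leaves only a matrix element between two $\bar B$ states, which contains no charm field.

Section 2 expresses the widths through partial-wave amplitudes, and Section 3 bounds these amplitudes. Section 4 contains the numerical limits and Section 5 a summary. The angular projections and the integrations are given in the appendices.

## 2. Formalism of the decays

### 2.1 Semi-leptonic decay amplitude

Let $M$ be the initial mass, and let $X$ be a charmed meson of mass $M_X=rM$ and spin $J\ge1$, treated as narrow. In the rest frame of $X$, the four-velocities of $X$ and $\bar B$ are

$$u=(1,\mathbf 0),\qquad v=(w,\,s\,\mathbf n),\qquad s=\sqrt{w^2-1},$$

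where $\mathbf n$ is a unit vector. The momentum transfer is $q=M(w-r,\,s\mathbf n)$. We write $\hat q^2=q^2/M^2=1+r^2-2rw$, which vanishes at $w_{\max}=(1+r^2)/2r$.

For $\Gamma^\mu=\gamma^\mu$ or $\gamma^\mu\gamma_5$, define

$$\mathcal M^\mu_{X,m}(\mathbf n)=\frac{\langle X,m|\bar c\,\Gamma^\mu b|\bar B(v)\rangle}{2\sqrt{MM_X}} .$$

Rotational covariance fixes the dependence on $\mathbf n$. With $\mathcal Y_m=\sqrt{4\pi/(2J+1)}\,Y^*_{Jm}(\mathbf n)$ and $\nabla$ the gradient on the unit sphere,

$$\mathcal M^0=A_0\,\mathcal Y_m,\qquad 
\vec{\mathcal M}=\left[A_L\,\mathbf n+\frac{A_E\,\nabla+A_M\,\mathbf n\times\nabla}{\sqrt{J(J+1)}}\right]\mathcal Y_m . \tag{1}$$

The four functions $A_a(w)$ are linear combinations of the usual form factors. For natural parity, $P=(-1)^J$, the axial current gives $A_0,A_L,A_E$ and the vector current gives $A_M$. For unnatural parity the two currents exchange roles.

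Let $H_{\mu\nu}$ be the hadronic tensor of the $V-A$ current, summed over $m$. Equation (1) gives $(q^\mu q^\nu-q^2g^{\mu\nu})H_{\mu\nu}=4rM^4R_X$, where

$$R_X(w)=\big|(w-r)A_L-sA_0\big|^2+\hat q^2\big(|A_E|^2+|A_M|^2\big). \tag{2}$$

For a massless lepton the width is

$$\frac{d\Gamma}{dw}=\frac{G_F^2|V_{cb}|^2M^5r^3}{12\pi^3}\;s\,R_X(w). \tag{3}$$

### 2.2 Non-leptonic decay amplitude

For comparison with Ref. [6] we use naive factorization. The emission of a vector meson $h$ involves the tensor $f_h^2(q^\mu q^\nu-q^2g^{\mu\nu})$, and so does the emission of a pion when $m_\pi^2$ is neglected. Hence

$$\Gamma[\bar B\to Xh]=\frac{G_F^2|V_{cb}V_{ud}|^2a_1^2f_h^2M^3r^2}{4\pi}\;s\,R_X\Big|_{q^2=m_h^2},\qquad h=\pi,\rho . \tag{4}$$

A bound on $R_X$ therefore limits both types of decay.

## 3. Bounds on the hadronic transition matrix element

### 3.1 Positivity of heavy-quark bilinears

We work at tree level in the short-distance coefficients. Hard $O(\alpha_s)$ effects, including heavy-quark loops, are dropped. Soft interactions and all powers of $1/m_Q$ are kept.

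To this accuracy, the bilinears $\bar b\Gamma b$, $\bar c\Gamma b$ and $\bar c\Gamma c$ are all matched onto the heavy-quark effective theory by the same substitution [15],

$$Q=e^{-im_Qv\cdot x}\Big[1+(2m_Q+iv\cdot D)^{-1}\,i\gamma\cdot D_\perp\Big]h_v .$$

Here $v$ is the velocity of the hadron on which $Q$ acts. The field $h_v$ annihilates a heavy quark and creates no antiquark. The hadron states are those of the finite-mass theory.

Take hadrons $H_i$ of arbitrary momenta, each containing one heavy quark $Q_i=b$ or $c$, and take constant Dirac spinors $\zeta_i$. Introduce an auxiliary static, spinless colour triplet $\chi$ at rest, and the gauge-invariant operators $O_i=\chi^\dagger\zeta_i^\dagger Q_i$. Consider

$$C_{ij}=\lim_{t\to0^+}\int d^3x\;e^{i\mathbf p_i\cdot\mathbf x}\,\langle H_i|O_i^\dagger(t,\mathbf x)\,O_j(0)|H_j\rangle .$$

Inserting a complete set of hadrons $Y$ containing $\chi$ gives

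$$C_{ij}=\sum_Y\langle Y|O_i|H_i\rangle^*\langle Y|O_j|H_j\rangle ,$$

which is a Gram matrix. On the other hand, the propagator of $\chi$ is $\theta(t)\delta^3(\mathbf x)$ times a Wilson line that tends to unity as $t\to0^+$. Since $\chi$ is exactly static, this step brings no power corrections. We conclude that

$$C_{ij}=\langle H_i|\,(Q_i^\dagger\zeta_i)(\zeta_j^\dagger Q_j)\,|H_j\rangle\quad\text{is positive semidefinite}, \tag{5}$$

where the fields are at the origin and their colour indices are contracted.

Equation (5) allows us to treat the objects $Q_\alpha(0)|H\rangle$ as vectors whose scalar products are matrix elements of local currents. It rests on the same argument as the Bjorken sum rule and the inequality $\mu_\pi^2\ge\mu_G^2$ [9, 10]. Beyond tree level, the sum over $Y$ needs a cutoff and the inequality acquires $O(\alpha_s)$ corrections.

### 3.2 The inequality in the rest frame of the final meson

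Let $\mathcal S$ be a finite set of orthogonal charmed states at rest with the same $J^P$ and $m$. The charm number $\int d^3x\,c^\dagger c$ equals one on these states, so for any $m_c$

$$\langle X'|c^\dagger c|X\rangle=2M_X\,\delta_{X'X}. \tag{6}$$

Put $\Pi_\pm=(1\pm\gamma^0)/2$, and let $\delta$ be the largest eigenvalue of the matrix

$$\frac{\langle X'|c^\dagger\Pi_-c|X\rangle}{2\sqrt{M_XM_{X'}}},\qquad X,X'\in\mathcal S .$$

Equations (5) and (6) imply $0\le\delta\le1$. For a single state, $\delta$ is the probability of finding the charm quark in its lower Dirac components:

$$\delta=\frac12\left(1-\frac{\langle X|\bar cc|X\rangle}{2M_X}\right)=\frac{\langle(i\boldsymbol\sigma\cdot\mathbf D)^2\rangle_X}{4m_c^2}+O(m_c^{-3}). \tag{7}$$

For arbitrary numbers $\alpha_X$ and functions $\varphi_\mu(\mathbf n)$, form the spinor-valued vectors

$$\Xi=\sum_{X\in\mathcal S}\frac{\alpha_X}{\sqrt{2M_X}}\,c(0)|X,m\rangle,\qquad 
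\Psi=\frac1{\sqrt{2M}}\int d\Omega\;\varphi_\mu(\mathbf n)\,\gamma^0\Gamma^\mu b(0)|\bar B(v)\rangle .$$

Their scalar product, summed over the Dirac index, is $(\Xi,\Psi)=\sum_X\alpha_X^*\int d\Omega\,\varphi_\mu\mathcal M^\mu_{X,m}$.

For $\lambda\ge1$ let $T=\Pi_++\lambda\Pi_-$. The Cauchy–Schwarz inequality gives

$$|(\Xi,\Psi)|^2\le(\Xi,T\,\Xi)\,(\Psi,T^{-1}\Psi).$$

By Eq. (6), the first factor is at most $(1-\delta+\lambda\delta)\sum_X|\alpha_X|^2$. Choosing $\alpha_X=\int d\Omega\,\varphi_\mu\mathcal M^\mu_{X,m}$, we obtain

$$\sum_{X\in\mathcal S}\Big|\int d\Omega\,\varphi_\mu\mathcal M^\mu_{X,m}\Big|^2\le(1-\delta+\lambda\delta)\int d\Omega'\,d\Omega\;\varphi^*_\mu(\mathbf n')\Big[K_+^{\mu\nu}+\frac1\lambda K_-^{\mu\nu}\Big]\varphi_\nu(\mathbf n), \tag{8}$$

where $v'=(w,s\mathbf n')$ and

$$K_\pm^{\mu\nu}=\frac1{4M}\langle\bar B(v')|\,\bar b\,\Gamma^\mu(\gamma^0\pm1)\Gamma^\nu b\,|\bar B(v)\rangle . \tag{9}$$

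At $\lambda=1$ the parameter $\delta$ drops out and only $K=K_++K_-$ appears. For both currents $\Gamma^\mu\gamma^0\Gamma^\nu=\gamma^\mu\gamma^0\gamma^\nu$, which is a sum of vector and axial-vector matrices. The axial current has no matrix element between two pseudoscalars. The conserved vector current has a single form factor,

$$\langle\bar B(v')|\bar b\gamma^\mu b|\bar B(v)\rangle=M(v+v')^\mu F(v\cdot v'),\qquad F(1)=1 .$$

Without any use of heavy-quark symmetry, therefore,

$$K^{\mu\nu}=\tfrac12F(v\cdot v')\big[u^\mu(v+v')^\nu+u^\nu(v+v')^\mu-2w\,g^{\mu\nu}\big]. \tag{10}$$

### 3.3 Limits from the elastic form factor

With $x=\mathbf n\cdot\mathbf n'$ we have $v\cdot v'=w^2-s^2x$. Define the Legendre moments

$$f_\ell(w)=\frac12\int_{-1}^1dx\,P_\ell(x)\,F(w^2-s^2x), \tag{11}$$

and the combinations

$$g_J=\frac{Jf_{J-1}+(J+1)f_{J+1}}{2J+1},\qquad e_J=\frac{(J+1)f_{J-1}+Jf_{J+1}}{2J+1}.$$

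We choose $\varphi_\mu$ to project out the amplitudes of Eq. (1). As shown in Appendix A, Eq. (8) at $\lambda=1$ then gives, for any real $t_0$ and $t_L$,

$$\begin{aligned}
\sum_X|t_0A_0+t_LA_L|^2&\le(2J+1)\big[t_0^2\,wf_J+t_0t_L\,s(f_J+g_J)+t_L^2\,wg_J\big],\\
\sum_X|A_E|^2&\le(2J+1)\,w\,e_J,\\
\sum_X|A_M|^2&\le(2J+1)\,w\,f_J .
\end{aligned}\tag{12}$$

Now set $t_0=-s$ and $t_L=w-r$, and use the identities

$$w(w-r)-s^2=1-rw,\qquad (w-r)(1-rw)=rs^2+w\hat q^2,\qquad g_J+e_J=f_{J-1}+f_{J+1}.$$

For one state, or for several states of equal mass and the same $J^P$, we arrive at the main result:

$$\boxed{\;\sum_XR_X\le W_J\equiv rs^2\big[Jf_{J-1}+(2J+1)f_J+(J+1)f_{J+1}\big]+(2J+1)\,w\hat q^2\big[f_{J-1}+f_J+f_{J+1}\big].\;}\tag{13}$$

It holds at every recoil and for either parity. The final meson enters $W_J$ only through its mass and spin.

A weaker form needs only one derivative of $F$. The time component of $(\Psi,\Psi)\ge0$ shows that $f_\ell\ge0$ for all $\ell$. Since $F$ is analytic around the spacelike interval, the series $F=\sum_\ell(2\ell+1)f_\ell P_\ell(x)$ can be differentiated $J-1$ times at $x=1$. All terms are nonnegative, and keeping the first three nonvanishing ones gives

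$$s^{2J-2}\,|F^{(J-1)}(1)|\ge(2J-1)!!\,\big[f_{J-1}+(2J+1)f_J+J(2J+3)f_{J+1}\big].$$

Comparison with Eq. (13), term by term, yields

$$W_J\le\frac{|F^{(J-1)}(1)|}{(2J-1)!!}\;s^{2J-2}\big[Jrs^2+(2J+1)w\hat q^2\big]. \tag{14}$$

The function $s^{2J+1}\hat q^2$ vanishes at both ends of the phase space. Integrating its derivative gives $(2J+1)\int w\,s^{2J-1}\hat q^2dw=2r\int s^{2J+1}dw$. Equations (3) and (14) then imply

$$\Gamma[\bar B\to Xe\bar\nu]\le\frac{G_F^2|V_{cb}|^2M^5r^4}{12\pi^3}\,\frac{J+2}{(2J-1)!!}\,|F^{(J-1)}(1)|\int_1^{w_{\max}}(w^2-1)^{J+1/2}\,dw . \tag{15}$$

### 3.4 A stronger limit for the $2^-$ states

Near zero recoil $W_J\propto s^{2J-2}$. For $3^-$ this is the behaviour of the rate at infinite mass. For $2^-$ it is the behaviour of the enhanced $1/m_Q$ terms, and one gains by taking $\lambda>1$.

Let $W_J^\pm$ be the projections of $K_\pm$ that correspond to $W_J$, so that $W_J^++W_J^-=W_J$. Let $\Gamma^\pm$ be the widths obtained by putting $W^\pm_J$ in place of $R_X$ in Eq. (3) or (4). For states of equal mass, Eq. (8) gives

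$$\sum_X\Gamma_X\le(1-\delta+\lambda\delta)\,(\Gamma^++\Gamma^-/\lambda).$$

The minimum lies at $\lambda^2=(1-\delta)\Gamma^-/(\delta\,\Gamma^+)$, provided this is at least one. Thus

$$\sum_X\Gamma_X\le\Big(\sqrt{(1-\delta)\,\Gamma^+}+\sqrt{\delta\,\Gamma^-}\Big)^2\qquad\text{for}\quad\delta\le\frac{\Gamma^-}{\Gamma^++\Gamma^-}. \tag{16}$$

For larger $\delta$ the limit is $\Gamma^++\Gamma^-$, as in Eq. (13). The eigenvalue $\delta$ is unchanged by a rotation of the states in $\mathcal S$. The limit on $D_2+D_2'$ is therefore independent of the $^1D_2$–$^3D_2$ mixing angle.

The separate kernels $K_\pm$ also contain the elastic scalar and tensor form factors of $\bar B$. These equal $F$ up to $O(1/m_b)$ corrections, which we neglect in this step only. For unnatural parity, Appendix A gives $W_J^+=U_J$ and $W_J^-=W_J-U_J$, with

$$U_J=(2J+1)\Big\{\tfrac14(1+r)^2(w-1)\big[(w+1)f_J-(w-1)g_J\big]+\tfrac12w\hat q^2\big[(w+1)f_J-(w-1)e_J\big]\Big\}. \tag{17}$$

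For natural parity $W_J^+$ and $W_J^-$ are interchanged.

Three known results serve as checks. To display them, write

$$U_2=\big[\tfrac34(1+r)^2(w-1)+w\hat q^2\big]\Sigma_{5/2}+\big[\tfrac12(1+r)^2(w-1)+\tfrac32w\hat q^2\big]\Sigma_{3/2},$$

where $\Sigma_{5/2}=(w+1)f_2-(w-1)f_3$ and $\Sigma_{3/2}=(w+1)f_2-(w-1)f_1$. At infinite mass these are proportional to the total strengths of the $j_\ell=5/2$ and $3/2$ doublets. Put $\rho^2=-F'(1)$ and $\sigma^2=F''(1)$, so that $f_1\to s^2\rho^2/3$ and $f_2\to s^4\sigma^2/15$ as $w\to1$.

- The coefficient of $\Sigma_{5/2}$ equals $\frac14[(1+r^2)(7w-3)-2r(4w^2-3w+3)]$. This is the kinematic factor found in Ref. [3] for the $j_\ell=5/2$ state.
- At $w\to1$, the condition $\Sigma_{3/2}\ge0$ gives $\sigma^2\ge\frac54\rho^2$ [13].
- For $J=0$, positivity of the quadratic form in the first line of Eq. (12) requires $4w^2f_0f_1\ge s^2(f_0+f_1)^2$. At $w\to1$ this is $\rho^2\ge3/4$ [12].

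## 4. Numerical results and discussion

We adopt the parameters of Ref. [6], so that they cancel in the comparison. The masses in GeV are

$$M_B=5.280,\quad M_{B_s}=5.367,\quad M_{D_3^*}=2.800,\quad M_{D_{s3}^*}=2.860,\quad M_{D_2}=2.750,\quad M_{D_{s2}}=2.846 .$$

The lifetimes are $\tau_B=1.519$ ps and $\tau_{B_s}=1.512$ ps. The other inputs are $|V_{cb}|=0.041$, $|V_{ud}|=0.974$, $a_1=1.14$, $f_\pi=130.4$ MeV and $f_\rho=210$ MeV. We take $m_\rho=775$ MeV. In sums over the two $2^-$ states we neglect their splitting of about 30 MeV.

An exploratory lattice calculation of $F$ gave $\rho^2=1.5(3)(4)$ for $B_s$ [16]. More precise information is available for the Isgur–Wise function, which equals $F$ at leading power. The global fit of Ref. [17] gives the following values and ranges.

| Spectator | $\rho^2$ | $\sigma^2$ |
|---|---|---|
| $u,d$ | 1.15 [0.98, 1.30] | 2.02 [1.64, 2.43] |
| $s$ | 1.13 [0.86, 1.38] | 2.01 [1.46, 2.68] |

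When a full shape is needed we use

$$F(y)=\Big(\frac2{1+y}\Big)^{2\rho^2},\qquad\rho^2=1.0,\ 1.2,\ 1.5, \tag{18}$$

for which $\sigma^2=1.50,\ 2.04,\ 3.00$. The middle choice reproduces the fitted slope and curvature within about 6%. The last lies above both fitted ranges, and allows for the power corrections by which $F$ differs from the fitted function.

There are two main uncertainties. The first is this estimate of $F$, which a modern lattice calculation could replace. The second is the $O(\alpha_s)$ correction to Eq. (5). Such corrections are known for related sum rules [11, 18], but we have not computed them here.

### 4.1 Branching ratios of semi-leptonic decays

For $J=3$ the integral in Eq. (15) is $2.860\times10^{-3}$ for $\bar B$ and $2.651\times10^{-3}$ for $\bar B_s$. For any shape of $F$, therefore,

$$\mathcal B[\bar B\to D_3^*e\bar\nu]\le4.4\times10^{-4}\,\sigma^2,\qquad\mathcal B[\bar B_s\to D_{s3}^*e\bar\nu]\le4.5\times10^{-4}\,\sigma^2 . \tag{19}$$

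The central values of Ref. [6] would require $\sigma^2\gtrsim2.3$ and $\sigma^2\gtrsim3.3$. The second is already outside the fitted range.

Equation (13) is stronger, because it accounts for the decrease of $F''$ with recoil. The resulting limits are given in Table 1.

**Table 1.** Upper limits on the branching ratios to the $3^-$ states from Eqs. (13) and (18), and earlier predictions, in units of $10^{-4}$.

| Channel | $\rho^2=1.0$ | $\rho^2=1.2$ | $\rho^2=1.5$ | Ref. [6] | QCD sum rules |
|---|---|---|---|---|---|
| $\bar B\to D_3^*e\bar\nu$ | 4.2 | **5.5** | 7.6 | $10\pm2$ | 0.1 [3], 2.1 [4] |
| $\bar B_s\to D_{s3}^*e\bar\nu$ | 4.4 | **5.7** | 7.9 | $15\pm4$ | 3.5 [5] |
| $\bar B\to D_3^*\pi$ | 2.2 | **2.9** | 3.9 | $6.5\pm1.2$ | – |
| $\bar B_s\to D_{s3}^*\pi$ | 2.2 | **2.9** | 3.9 | $8.5^{+2.2}_{-2.3}$ | – |
| $\bar B\to D_3^*\rho$ | 5.1 | **6.6** | 9.0 | $14\pm3$ | – |
| $\bar B_s\to D_{s3}^*\rho$ | 5.1 | **6.7** | 9.1 | $19\pm5$ | – |

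The QCD sum rule values satisfy the limits. The semi-leptonic values of Ref. [6] exceed the central limits by factors of 1.8 and 2.6. Power corrections in the $\bar B\to X$ transition cannot explain this, since Eq. (13) already includes them.

Little is lost by allowing an arbitrary charm mass. If the quarks were infinitely heavy and $D_3^*$ exhausted the sum rule, its rate would be given by $W_3^+$. For $\rho^2=1.2$ this corresponds to $5.0\times10^{-4}$, only 10% below the limit in Table 1.

The limits for the $2^-$ states are given in Table 2. We do not determine $\delta$. By Eq. (7), $\delta=0.1$ corresponds to $\langle(i\boldsymbol\sigma\cdot\mathbf D)^2\rangle\simeq1\ \mathrm{GeV}^2$ for the mass $m_c=1.62$ GeV of Ref. [6].

**Table 2.** Upper limits on the summed branching ratios to the two $2^-$ states, in units of $10^{-4}$, for $\rho^2=1.2$ (in parentheses, $\rho^2=1.5$). The last column is the sum of the central values of Ref. [6].

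| Channel | $\delta=0$ | $\delta\le0.1$ | $\delta\le0.2$ | any $\delta$ | Ref. [6] |
|---|---|---|---|---|---|
| $\bar B\to(D_2+D_2')e\bar\nu$ | 5.1 (7.4) | 18 (24) | 25 (32) | 50 (60) | 15 |
| $\bar B_s\to(D_{s2}+D_{s2}')e\bar\nu$ | 4.7 (6.7) | 17 (22) | 24 (30) | 48 (57) | 22 |
| $\bar B\to(D_2+D_2')\pi$ | 3.2 (4.5) | 8.2 (10.5) | 10.6 (13.3) | 17 (20) | 11.4 |
| $\bar B_s\to(D_{s2}+D_{s2}')\pi$ | 3.0 (4.2) | 7.8 (10.0) | 10.0 (12.6) | 16 (19) | 15.6 |

Here the finite charm mass is essential: $\delta=0.1$ raises the semi-leptonic limits by more than a factor of three. The semi-leptonic predictions of Ref. [6] lie far above the $\delta=0$ values. Within their quoted errors, however, they are compatible with $\delta\simeq0.1$, so they are not excluded.

### 4.2 Branching ratios of non-leptonic decays

The non-leptonic limits scale as $a_1^2$ and rely on factorization. Their ratios to the results of Ref. [6] do not, because both are computed from Eq. (4). These ratios test the form factors near $q^2=0$ directly.

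For the $3^-$ states the predictions exceed the central limits by factors of 2.1–2.9. In all six channels of Table 1, the lower end of the predicted range is above the limit even for $\rho^2=1.5$. That margin is narrow for $\bar B\to D_3^*e\bar\nu$, where radiative corrections could close it, and it is about 40–60% for the three $\bar B_s$ modes.

For the $2^-$ states the predicted pion modes exceed the central $\delta\le0.1$ limits by factors of 1.4 and 2.0. They satisfy the limits for unrestricted $\delta$.

## 5. Summary

Positivity and charm number conservation bound the rate of $\bar B_{(s)}$ into a charmed meson of spin $J$ by three Legendre moments of one elastic form factor. The bound, Eq. (13), holds at every recoil and, at tree level, to all orders in the inverse heavy-quark masses.

With present estimates of that form factor, the semi-electronic branching ratios to $D_3^*$ and $D_{s3}^*$ cannot exceed about $6\times10^{-4}$, or $8\times10^{-4}$ for $\rho^2=1.5$. Subject to this input and to the uncomputed radiative corrections, the Bethe–Salpeter values of $(1.0$–$1.5)\times10^{-3}$ are too large. The two $2^-$ states together are limited to about $2\times10^{-3}$ for $\delta\le0.1$, and to about $5\times10^{-3}$ for any $\delta$, whatever their mixing angle.

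These results are upper limits only. We have not treated the $\tau$ modes or the $B_c$ decays of Ref. [6].

## Appendix A. Partial-wave projections

Write Eq. (1) as $\mathcal M^\mu=\sum_aA_aZ^\mu_{a,m}$, with $a=0,L,E,M$. The four structures obey

$$\int d\Omega\sum_\mu Z_{a,m}^{\mu*}Z^\mu_{b,m}=\frac{4\pi}{2J+1}\,\delta_{ab}.$$

For real $t_a$, the choice $\varphi_\mu=\frac{2J+1}{4\pi}\sum_at_aZ^{\mu*}_{a,m}$ turns the left side of Eq. (8) into $\sum_X|\sum_at_aA_a|^2$, which is independent of $m$. We may therefore average the right side over $m$. By rotational invariance, a kernel $K$ then contributes

$$(2J+1)\sum_{a,b}t_at_b\,k_{ab},\qquad k_{ab}=\Big\langle\sum_{m,\mu,\nu}Z^\mu_{a,m}(\mathbf n')\,K^{\mu\nu}\,Z^{\nu*}_{b,m}(\mathbf n)\Big\rangle,$$

where $\langle\cdots\rangle=\frac12\int_{-1}^1dx\cdots$.

At each of $\mathbf n$ and $\mathbf n'$, resolve spatial indices along the radial direction ($L$), the tangent in the $\mathbf n\mathbf n'$ plane ($\parallel$), and the normal to that plane ($\perp$). The addition theorem $\sum_m\mathcal Y_m(\mathbf n')\mathcal Y_m^*(\mathbf n)=P_J(x)$ gives

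$$k_{ab}=\langle P_JK^{ab}\rangle\qquad(a,b=0,L).$$

Taking the gradient of the addition theorem in both arguments gives a tensor diagonal in $\parallel$ and $\perp$. Its entries are

$$\tau_J=xP_J'-(1-x^2)P_J''=J(J+1)P_J-xP_J',\qquad\pi_J=P_J' .$$

The operation $\mathbf n\times$ interchanges the two tangents, so

$$k_{EE}=\frac{\langle\tau_JK^{\parallel\parallel}+\pi_JK^{\perp\perp}\rangle}{J(J+1)},\qquad k_{MM}=\frac{\langle\pi_JK^{\parallel\parallel}+\tau_JK^{\perp\perp}\rangle}{J(J+1)} .$$

The Legendre recurrences imply

$$\langle xP_JF\rangle=g_J,\qquad\langle(\tau_J+x\pi_J)F\rangle=J(J+1)f_J,\qquad\langle(x\tau_J+\pi_J)F\rangle=J(J+1)e_J .$$

Consequently, a kernel with $K^{\parallel\parallel}=(\alpha x+\beta)F$ and $K^{\perp\perp}=(\alpha+\beta x)F$ has

$$k_{EE}=\alpha e_J+\beta f_J,\qquad k_{MM}=\alpha f_J+\beta e_J . \tag{A1}$$

Equation (9) reads $K_\pm=\frac12(K\pm N)$ for the vector current and $K_\pm=\frac12(K\mp N)$ for the axial current. Here $N^{\mu\nu}=\langle\bar B(v')|\bar b\gamma^\mu\gamma^\nu b|\bar B(v)\rangle/2M$. At leading order in $1/m_b$ the trace formula gives

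$$N^{\mu\nu}=\tfrac12F\,\big[(1+v\cdot v')g^{\mu\nu}+v'^\mu v^\nu-v^\mu v'^\nu\big].$$

The required components are:

| Component | $K/F$ | $N/F$ |
|---|---|---|
| $00$ | $w$ | $\frac12(1+w^2-s^2x)$ |
| $0L$, $L0$ | $\frac12s(1+x)$ | $\frac12ws(1-x)$ |
| $LL$, $\parallel\parallel$ | $wx$ | $\frac12[s^2-(1+w^2)x]$ |
| $\perp\perp$ | $w$ | $-\frac12(1+w^2-s^2x)$ |

The column for $K$, with $\alpha=w$ and $\beta=0$, gives Eq. (12).

To obtain $W_J^+$ for unnatural parity, use $\frac12(K+N)$ for $A_0,A_L,A_E$ and $\frac12(K-N)$ for $A_M$. Contracting the first kernel with $(t_0,t_L)=(-s,w-r)$ gives

$$\tfrac14(1+r)^2(w-1)\big[(w+1)-(w-1)x\big]F .$$

Equation (A1) gives

$$k_{EE}=\tfrac14(w-1)\big[(w+1)f_J-(w-1)e_J\big],\qquad k_{MM}=\tfrac14(w+1)\big[(w+1)f_J-(w-1)e_J\big].$$

Combining the three terms as in Eq. (2) yields Eq. (17).

## Appendix B. Evaluation of the limits

Put $a=2\rho^2$ and $\kappa=(w^2-1)/(w^2+1)$. The form factor (18) becomes $(1-\kappa)^a(1-\kappa x)^{-a}$. Expanding in $x$ gives

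$$f_\ell=(1-\kappa)^a\sum_{k\ge0}\frac{(a)_{\ell+2k}\;\kappa^{\ell+2k}}{2^k\,k!\,(2\ell+2k+1)!!},$$

where $(a)_n$ is the rising factorial. Since $\kappa<0.2$ in all channels, three terms suffice for the quoted precision.

The integrand $sW_J$ is $(w-1)^{J-1/2}$ times a slowly varying function. We use the two-point Gauss–Jacobi rule, which can be evaluated by hand:

$$\int_1^{w_{\max}}G\,dw\simeq(w_{\max}-1)\big[c_1G(w_1)+c_2G(w_2)\big],\qquad w_i=1+z_i(w_{\max}-1).$$

For $J=3$, $z_i=(0.4955,\,0.8891)$ and $c_i=(0.4676,\,0.2749)$. For $J=2$, $z_i=(0.4096,\,0.8631)$ and $c_i=(0.5008,\,0.3351)$. Applied to Eq. (14) for $\bar B\to D_3^*$, the rule reproduces Eq. (15) to better than 0.1%.

For $\rho^2=1.2$ the values at the nodes are:

| Transition | $w_1,\ w_2$ | $10^3\,W_J$ | $10^3\,U_2$ |
|---|---|---|---|
| $\bar B\to D_3^*$ | 1.1031, 1.1849 | 5.417, 10.77 | – |
| $\bar B_s\to D_{s3}^*$ | 1.1014, 1.1820 | 5.203, 10.36 | – |
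| $\bar B\to D_2$ | 1.0903, 1.1902 | 56.80, 71.65 | 2.689, 10.34 |
| $\bar B_s\to D_{s2}$ | 1.0852, 1.1796 | 51.79, 65.58 | 2.322, 9.042 |
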